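# Riddled basins of chaotic synchronization in two coupled Lorenz systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that two Lorenz systems, with the classical parameters and a linear diffusive coupling in all three variables, have a riddled basin of chaotic synchronization. The basin is locally riddled whenever the sum of the two coupling strengths lies between 4.3 and 11.8. For equal strengths between 2.5 and 2.8, and for all nearby couplings, it is globally riddled: it has positive volume, yet each of its points is a limit of initial conditions that converge to one of two stable equilibria. The basin is understood in the ergodic sense, as the set of initial conditions that reproduce the time averages of the synchronized chaotic motion. Earlier evidence for riddling in coupled Lorenz equations came from simulations and from piecewise-linear maps. The only computer-assisted input used here is Tucker's theorem on the uncoupled attractor.

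## I. INTRODUCTION

The equations introduced by Lorenz in 1963 [1] are the standard example of a chaotic flow, although the existence of their attractor was proved only much later, by Tucker [2]. Two identical copies of them can synchronize when coupled. The attractor then lies in a three-dimensional invariant subspace of a six-dimensional phase space, and one may ask which initial conditions reach it.

The answer in such a situation can be a riddled basin [3, 4]. This is a basin of positive volume which has, arbitrarily near each of its points, a set of positive volume with a different fate. No finite precision in the initial condition then guarantees synchronization. The rigorous theory of this phenomenon has been developed mainly for maps, particularly skew products [3, 5–7].

For Lorenz systems coupled through the variable $z$, riddling was suggested by the simulations of Kim *et al.* [8]. Vergès *et al.* [9] replaced the flow by a piecewise-linear Lorenz map and found coupling intervals for which two such maps satisfy the conditions for local or global riddling. They took this as an indication that the differential equations behave likewise. Camargo, Viana and Anteneodo [10] later gave detailed numerical evidence of intermingled basins for the $z$-coupling, and related observations were made near the Hopf bifurcation [11]. For rings of Lorenz systems, Josić and Wayne [12] proved that stable steady states exist, and observed numerically that their basins are intertwined. We know of no published proof of a riddled basin for coupled Lorenz equations.

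Our aim is to give such a proof. We take the continuous-time form of the first coupling prescription of Ref. [9],

$$\dot X_1=f(X_1)+\delta\,(X_2-X_1),\qquad \dot X_2=f(X_2)+\varepsilon\,(X_1-X_2), \tag{1}$$

where $f$ is the classical Lorenz vector field, $\delta,\varepsilon\ge0$, and $d=\delta+\varepsilon$. We obtain local riddling for $4.3\le d\le 11.8$. We obtain global riddling on an open set of couplings containing the segment $2.5\le\delta=\varepsilon\le2.8$.

The mechanism is that of Lai *et al.* [13], in which tongues of escaping orbits are anchored at a transversely unstable orbit and its preimages. Here that orbit is the equilibrium at the origin. Three things are needed to turn the mechanism into a proof. We must show that the transversal Lyapunov exponent is negative, with no explicit invariant density to work with. We must follow the escaping orbits to a second attractor. Finally, we must find tongues near every point of the basin, although the system is not a skew product in general.

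Section II collects the properties of the uncoupled attractor and bounds its Lyapunov exponent. Section III treats the synchronized and antisynchronized states. The riddling theorem is stated and proved in Section IV, and Section V contains the conclusions.

## II. THE LORENZ ATTRACTOR AND ITS LYAPUNOV EXPONENT

Let $\varphi_t$ be the flow of $\dot X=f(X)$, $X=(x,y,z)$, given by

$$\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-bz,\qquad b=8/3. \tag{2}$$

The origin has one unstable eigenvalue, $\lambda_u=(\sqrt{1201}-11)/2$, with $11.82<\lambda_u<11.83$. The letter $C$ denotes positive constants that may change from line to line. We use the following published facts.

**(L1)** The flow has a compact, asymptotically stable attractor $\Lambda$ containing the origin. It is the support of an ergodic Sinai–Ruelle–Bowen measure $\mu$, with Lyapunov exponents $\lambda>0$, $0$ and $\lambda_s=-41/3-\lambda$. The conditional measures of $\mu$ on the two-dimensional unstable manifolds are absolutely continuous, and the entropy of $\mu$ equals $\lambda$ [2, 14, 15].

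**(L2)** On a positively invariant neighborhood of $\Lambda$ there is an invariant, uniformly contracted line field $E^s$. It is tangent to a foliation of class $C^{1+\vartheta}$ for some $0<\vartheta<1$, and so is $\vartheta$-Hölder. At regular points of $\Lambda$ it does not contain $f$ [16].

**(L3)** The attractor is a geometric Lorenz attractor [2, 16–18]. It has a compact Poincaré section $\Sigma$ in the plane $z=27$, crossed downwards. There is a $C^{1+\vartheta}$ submersion $\pi:\Sigma\to[-1,1]$ whose level curves are the traces on $\Sigma$ of the flow-saturated stable leaves. The curve $\Gamma=\{\pi=0\}$ lies in the stable manifold of the origin, and nearby points on its two sides leave the origin along opposite separatrices. The return map $P:\Sigma\setminus\Gamma\to\Sigma$ contracts the level curves under iteration, and $\pi\circ P=g\circ\pi$. The Lorenz map $g$ is increasing and $C^1$ on each side of $0$. With $\tau$ the return time,

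$$(g^n)'\ge C^{-1}\Theta^n,\qquad g'(s)\ge C^{-1}|s|^{\alpha-1},\qquad \tau\le C\bigl(1+\bigl|\ln|\pi|\bigr|\bigr), \tag{3}$$

where $\Theta>1$ and $0<\alpha<1$.

Numerically $\lambda\approx0.9$ [10], but we need a proved bound. An estimate valid for all orbits cannot improve on the value $\lambda_u$ attained at the origin (see Ref. [19]). We therefore use the entropy, which can be bounded by counting returns to $\Sigma$.

**Lemma 1.** $\lambda<4.3$.

*Proof.* Consider a $\mu$-typical orbit and put

$$w=z-27,\qquad p=\dot x/x,\qquad F=(y-x)(10y-x).$$

Equations (2) give

$$\ddot w+b\dot w+x^2w=F,\qquad \dot p=-p(p+11)-10w,\qquad F=\tfrac1{10}x^2p(p+9), \tag{4}$$

the last two for $x\neq0$. Since $(x,y)$ never vanishes, $F\le0$ holds exactly when $x\ne0$ and $-9\le p\le0$.

Let $t_1$ be a return time to $\Sigma$, and let $t_0<t_1<t_2$ be the adjacent zeros of $w$. Thus $w>0$ on $(t_0,t_1)$ and $w<0$ on $(t_1,t_2)$. We claim that on one of these two intervals, call it $I$, the function $u=|w|$ satisfies

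$$-\ddot u-b\dot u\le\tfrac{17}{8}\,x^2M,\qquad M=\max_I u. \tag{5}$$

If $F(t_1)\le0$, take $I=(t_1,t_2)$. There $\dot p=-p(p+11)+10u$, so $p$ can neither fall below $-9$ nor exceed the positive root of $p(p+11)=10M$. Hence $F\le x^2M$, and $-\ddot u-b\dot u=x^2u+F\le2x^2M$.

If $F(t_1)>0$, take $I=(t_0,t_1)$, where $-\ddot u-b\dot u=x^2u-F$. If $F\ge0$ throughout $I$, then (5) holds. Otherwise $p$ leaves $(-9,0)$ at some time in $I$. It cannot leave through $0$, where $\dot p<0$. It therefore leaves through $-9$, which requires $w\ge9/5$. Then $-F\le\frac{81}{40}x^2\le\frac98x^2M$ on all of $I$, and (5) follows again.

We now argue as in Lyapunov's inequality. The Dirichlet Green function of $-\partial_t^2-b\,\partial_t$ on $(0,l)$, with pole $s$, is positive and has maximum

$$\frac{2/b}{\coth(bs/2)+\coth(b(l-s)/2)}\le\frac{s(l-s)}{l}\le \frac l4 .$$

So (5) implies $|I|\int_Ix^2dt\ge32/17$. Different returns give disjoint intervals $I$. By the Cauchy–Schwarz inequality, the mean number of returns per unit time is at most $(17\langle x^2\rangle/32)^{1/2}$, where brackets denote time averages.

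The required average has a classical bound [20]. Averaging the derivatives of $x^2$ and $z$ gives $\langle x^2\rangle=\langle xy\rangle=b\langle z\rangle$, and hence $\langle y^2\rangle\ge\langle x^2\rangle$. Averaging the derivative of $y^2+z^2$ gives

$$b\langle z^2\rangle=28\langle xy\rangle-\langle y^2\rangle\le27b\langle z\rangle.$$

Thus $\langle z\rangle\le27$ and $\langle x^2\rangle\le72$. The return rate is at most $\sqrt{38.25}<6.19$.

By (L3), the sequence of signs of $\pi$ along a two-sided orbit of $P$ determines that orbit. The entropy of $P$ is therefore at most $\ln2$. Abramov's formula and (L1) give $\lambda\le6.19\ln2<4.3$. ∎

We also need to know how soon a short interval is cut by the stable manifold of the origin.

**Lemma 2.** Every interval $J\subset[-1,1]$ of sufficiently small length $\rho$ contains an interval $J'$ that is mapped homeomorphically onto $[-\rho^2,\rho^2]$ by some iterate $g^n$. For all points of $\pi^{-1}(J')$, these $n$ returns take a time at most $C\ln(1/\rho)$.

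*Proof.* Call $s$ a cut point of order $n$ if $g^n(s)=0$, and let $s_0$ be the midpoint of $J$. By the first inequality in (3), some cut point of order at most $N=\lceil C\ln(1/\rho)\rceil$ lies within $\rho/8$ of $s_0$.

Put $r=\rho/(8N)$. As in Ekeland's variational principle, choose a cut point $q$ minimizing

$$\operatorname{order}(s)+|s-s_0|/r .$$

The minimum is at most $2N$. So $q$ has order $n\le2N$, and $|q-s_0|\le\rho/4$. By minimality, no cut point of lower order lies in $(q-r,q+r)\subset J$. On this interval $g^n$ is continuous and increasing, and each $g^j$ with $j<n$ has constant sign.

The mean value theorem gives points $s_-\in(q-r,q-r/2)$ and $s_+\in(q+r/2,q+r)$ at which $(g^n)'\le4/r$. The second inequality in (3) then yields

$$(1-\alpha)\sum_{j<n}\ln\frac1{|g^j(s_\pm)|}\le\ln\frac4r+Cn\le C\ln\frac1\rho .$$

For $|s-q|\le r/2$, monotonicity gives $|g^j(s)|\ge\min_\pm|g^j(s_\pm)|$. The third inequality in (3) now bounds the flow time. Finally, the image of $[q-r/2,q+r/2]$ under $g^n$ contains $[-r/C,r/C]$, which contains $[-\rho^2,\rho^2]$ for small $\rho$. ∎

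## III. SYNCHRONIZATION OF TWO COUPLED LORENZ SYSTEMS

Let $\Phi_t$ be the flow of (1). The field $f$ points into every sufficiently large ball centered at $(0,0,38)$. The product of two such balls of equal radius is positively invariant under (1), because the coupling pulls each $X_i$ towards the other. All estimates below take place in one such compact convex set.

### A. The synchronized state

For $d>0$, introduce $X=(\varepsilon X_1+\delta X_2)/d$ and $U=X_1-X_2$. Since $f$ is quadratic,

$$\dot X=f(X)+\frac{\delta\varepsilon}{d^2}\,(0,-U_xU_z,U_xU_y),\qquad \dot U=\Bigl[Df\Bigl(\frac{X_1+X_2}2\Bigr)-d\Bigr]U. \tag{6}$$

The synchronization subspace $\mathcal S=\{U=0\}$ carries a copy $\mathcal A$ of $\Lambda$ and a copy of $\mu$, which we denote by the same letter. The transversal Lyapunov exponents are $\lambda-d$, $-d$ and $\lambda_s-d$, as observed by Fujisaka and Yamada [21].

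As usual in the ergodic theory of attractors, we define the basin of synchronized chaos by

$$B(\mu)=\Bigl\{\zeta\in\mathbb R^6:\ \lim_{T\to\infty}\frac1T\int_0^T\psi(\Phi_t\zeta)\,dt=\int\psi\,d\mu\ \text{ for every continuous }\psi\Bigr\}.$$

**Lemma 3.** If $d>\lambda$, then $B(\mu)$ has positive volume in every neighborhood of every point of $\mathcal A$.

*Proof.* Four of the six exponents are negative. So $\mu$-almost every point has a four-dimensional Pesin stable manifold, transverse to its two-dimensional unstable manifold in $\mathcal S$. By (L1), some unstable manifold contains a set of positive area made of points of $B(\mu)$ from a single Pesin block. The stable manifolds of these points lie in $B(\mu)$. Their union has positive volume, by the absolute continuity of the stable lamination [22].

The support of $\mu$ is $\mathcal A$, so each orbit in $B(\mu)$ visits any given neighborhood of a point of $\mathcal A$ at some rational time. The local statement follows, because $\Phi_t$ preserves $B(\mu)$ and maps sets of positive volume to sets of positive volume. ∎

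Points of $B(\mu)$ need not be Lyapunov regular, but they satisfy an upper estimate that is enough for us.

**Lemma 4.** Let $\mathbf M(t,\zeta)$ be the fundamental matrix of a linear equation whose coefficients are continuous functions of $\Phi_t\zeta$. Let $\chi$ be its largest exponent with respect to $\mu$. For every $\zeta\in B(\mu)$,

$$\|\mathbf M(t-s,\Phi_s\zeta)\|\le e^{\chi(t-s)+o(T)}\qquad\text{uniformly for }0\le s\le t\le T. \tag{7}$$

*Proof.* Given $\beta>0$, choose $N$ so that $\psi=N^{-1}\ln\|\mathbf M(N,\cdot)\|$ has $\mu$-average below $\chi+\beta$. Divide $[s,t]$ into blocks of length $N$, use submultiplicativity, and average over the position of the blocks. This gives

$$\ln\|\mathbf M(t-s,\Phi_s\zeta)\|\le\int_s^t\psi(\Phi_u\zeta)\,du+C_N\le(\chi+\beta)(t-s)+o(T).$$

Since $\beta$ is arbitrary, (7) follows. ∎

Suppose $d>\lambda$ and put $\gamma=(d-\lambda)/2$. Applying Lemma 4 to the second equation in (6), we find that every orbit in $B(\mu)$ synchronizes exponentially:

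$$|U(t)|\le Ce^{-\gamma t}. \tag{8}$$

Thus $X(t)$ solves the Lorenz equations with a forcing that tends to zero. It also comes arbitrarily close to $\Lambda$ at arbitrarily late times. Since $\Lambda$ is asymptotically stable, $X(t)$ converges to $\Lambda$.

### B. The antisynchronized state

In this subsection $\delta=\varepsilon=d/2$ and $5\le d\le5.6$. Let $S(x,y,z)=(-x,-y,z)$ be the symmetry of (2). The subspace $X_2=SX_1$ is invariant. On it we write $X_1=(x,Y/10,Z/10)$ and obtain

$$\dot x=Y-cx,\qquad \dot Y=(280-Z)x-kY,\qquad \dot Z=xY-bZ, \tag{9}$$

where $c=10+d$ and $k=1+d$. Put

$$D=c+k\in[21,\,22.2],\qquad R=280-ck\in[177.04,\,190],\qquad m_*=bR/c .$$

Besides the origin, (9) has the equilibria $E_\pm$ given by $x=\pm\sqrt{m_*}$, $Y=cx$, $Z=R$. These are oscillation-death states, with the two systems at rest at different points.

**Lemma 5.** The equilibria $E_\pm$ are hyperbolic sinks of the six-dimensional system (1).

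*Proof.* The linearization preserves the two subspaces of perturbations $(v,Sv)$ and $(v,-Sv)$. In the variables $(x,Y,Z)$, its restrictions have the form

$$\begin{pmatrix}-d_1&1&0\\ ck&-d_2&-x\\ cx&x&-d_3\end{pmatrix},$$

with $(d_1,d_2,d_3)=(c,k,b)$ and $(10,1,b+d)$, respectively. The characteristic polynomial $s^3+a_2s^2+a_1s+a_0$ has

$$a_2=d_1+d_2+d_3,\qquad a_1=d_3(d_1+d_2)+d_1d_2-ck+m_*,$$
$$a_0=d_3(d_1d_2-ck)+m_*(d_1+c).$$

In the first case $a_2>23$, $a_1=bD+m_*>86$ and $0<a_0=2bR<1014$.

In the second case $a_2>18$, and both

$$a_1=11(b+d)+10-ck+m_*\quad\text{and}\quad a_0=bR(1+10/c)-(b+d)(ck-10)$$

decrease with $d$. Their endpoint values give $a_1>28$ and $6<a_0<232$.

In both cases the coefficients are positive and $a_2a_1>a_0$. The Routh–Hurwitz criterion applies. ∎

The origin of (9) has the unstable eigenvalue $\lambda_+=\lambda_u-d<6.83$. Its unstable separatrices are orbits that leave $\mathcal A$ transversely, and the next lemma determines where they go.

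**Lemma 6.** The two unstable separatrices of the origin in (9) converge to $E_+$ and $E_-$.

*Proof.* By symmetry, we consider the one that starts with $x>0$. As long as $x>0$, the variables $m=x^2$, $p=\dot x/x$ and $W=Z-R$ satisfy

$$\dot m=2pm,\qquad \dot p=-W-p(p+D),\qquad \dot W=m(p+c)-b(W+R), \tag{10}$$

and $p\to\lambda_+$ as $t\to-\infty$.

*Step 1: two a priori bounds.* Let $a=c(k+b)\ge130$. We use a trapping ellipsoid of the usual kind [23],

$$\mathcal E=Y^2+ax^2+Z^2-2(R+40)Z,$$

for which

$$\dot{\mathcal E}+b\mathcal E=-(2k-b)Y^2+2(ck+a-40)xY-a(2c-b)x^2-bZ^2 .$$

With $u=d-5\in[0,0.6]$, expansion gives

$$a(2k-b)(2c-b)-(ck+a-40)^2\ge764-510u-205u^2-11u^3>0 .$$

Hence $\dot{\mathcal E}+b\mathcal E\le0$. Since $\mathcal E\to0$ as $t\to-\infty$, we have $\mathcal E\le0$ on the whole separatrix. In terms of $\Delta(p)=(p+c)^2+a$, this reads

$$m\Delta(p)=Y^2+ax^2\le Z(2R+80-Z). \tag{11}$$

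In particular $Z\ge0$ and $xY\le230Z/\sqrt{130}$, so $\dot Z\le18Z$.

Next, $\lambda_+(\lambda_++D)=R$ and $2\lambda_++D=\sqrt{1201}<35$. By convexity, $\dot p\le-Z-\sqrt{1201}\,(p-\lambda_+)$. The function $\psi=p-\lambda_++Z/53$ therefore satisfies $\dot\psi\le-\sqrt{1201}\,\psi$, and it tends to zero as $t\to-\infty$. So

$$p\le\lambda_+-Z/53. \tag{12}$$

*Step 2: a Lyapunov function.* Let $K=bR(D+b)/2$. This number decreases with $d$, and $5869<K<6000$. Define

$$V=\tfrac12(W-bp)^2+K\,G(\nu)+\omega(p),\qquad \nu=\frac{m\Delta(p)}{2K},\qquad G(\nu)=\nu-1-\ln\nu\ge0,$$

$$\omega(p)=b\int_0^pq\Bigl[q+D-\frac{R\,(q+19/3)}{\Delta(q)}\Bigr]dq .$$

The identity

$$\Delta(p)=(D+b)(p+c)+p(p+19/3) \tag{13}$$

shows that, up to a constant,

$$V=\tfrac12(W-bp)^2+\tfrac12m\Delta(p)-K\ln m-bRp+b\bigl(\tfrac13p^3+\tfrac12Dp^2\bigr).$$

The quantity $H=m(p+c)-bR+bp(p+D)$ is the time derivative of $W-bp$. It is also the $p$-derivative of the sum of the terms after the first. Therefore $\dot V=H\,(W-bp+\dot p)+p\,(m\Delta-2K)$, which simplifies to

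$$\dot V=-(k+b)\,mp^2-bp^2\bigl[(p+D)(p+D+b)-R\bigr]. \tag{14}$$

For $p\ge-8.4$ the bracket in (14) exceeds $12.6\times15.26-190>2$.

We also need bounds on $\omega$. For $q\ge-19/3$ we have $\Delta(q)>205>R$, so the bracket in the integrand lies between $D-19/3$ and $q+D$. For $-8.4\le q<-19/3$ it is at least $q+D\ge12.6$. Consequently

$$\omega(p)\ge16.8\,p^2\quad(p\ge-8.4),\qquad \omega(p)\le b\bigl(\tfrac13p^3+\tfrac12Dp^2\bigr)\quad(p\ge0). \tag{15}$$

*Step 3: the inequality $p>-8.4$ holds at all times.* While $W<0$, Eq. (10) keeps $p$ positive. So we may suppose that $W$ vanishes for the first time at $t_1$. At that time (12) gives $0\le p<3.5$.

Since $\dot W(t_1)\ge0$, we have $m(p+c)\ge bR$, and (13) gives $\nu\ge1$. By (11),

$$\nu\le\frac{R+80}{b(D+b)}<4.28 .$$

Using $G(4.28)<1.83$ and (15), we find

$$V(t_1)<6000\times1.83+b\Bigl[\frac{3.5^3}{3}+\frac{(D+b)\,3.5^2}{2}\Bigr]<10980+450<11500 .$$

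Put $s=\max(-p,0)$ and $\tilde V=V+ms^5/720$. Suppose that $p\ge-8.4$ and $\tilde V\le11500$. Then $W-bp<152$, because all terms of $\tilde V$ are nonnegative. For $p<0$ it follows that

$$\frac{d}{dt}(ms^5)=ms^4(5W-5Ds+3s^2)\le ms^2h(s),\qquad h(s)=s^2\bigl(760-\tfrac{355}3s+3s^2\bigr).$$

On $(0,8.4]$ the derivative $h'=s(1520-355s+12s^2)$ changes sign only once, between $5.19$ and $5.2$. Hence

$$h\le5.2^2\bigl(760-\tfrac{355}3\times5.19+3\times5.2^2\bigr)<6200<720(k+b).$$

The first term of (14) thus absorbs the derivative of $ms^5/720$. So $\tilde V$ does not increase, and it stays below $11500$ for as long as $p\ge-8.4$.

Suppose that $p$ reaches $-8.4$ for a first time. Then $\dot p\le0$, so

$$W-bp\ge8.4\,(D+b-8.4)>128 .$$

Moreover $\Delta(-8.4)\le196.4$, so that $ms^5/720=K\nu\,s^5/(360\Delta)\ge0.59\,K\nu$. The minimum of $G(\nu)+0.59\,\nu$ is $\ln1.59$. Together with (15), this gives

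$$\tilde V\ge\tfrac12\,128^2+16.8\times8.4^2+5869\ln1.59>8192+1185+2700>11500,$$

a contradiction.

*Step 4: convergence.* We now have $-8.4<p<7$ at all times, so $x$ never vanishes, and $\dot V\le-2bp^2$. The forward orbit remains in a compact subset of $\{m>0\}$. By LaSalle's principle, its limit set is an invariant subset of $\{p=0\}$. On such a set, (10) forces $W=0$ and $m=m_*$. ∎

## IV. RIDDLING OF THE BASIN OF SYNCHRONIZATION

The customary conditions for riddling [4, 9] ask for an invariant subspace containing a chaotic attractor, a negative transversal exponent, a transversely unstable orbit in that attractor and, for global riddling, a second attractor. Sections II and III supply all of them. They do not by themselves place holes near every point of the basin, and that is what we now prove.

**Theorem.** Consider the coupled Lorenz equations (1), with $\delta,\varepsilon\ge0$ and $d=\delta+\varepsilon$.

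1. *Local riddling.* Let $\lambda<d<\lambda_u$, which includes the range $4.3\le d\le11.8$. Then $B(\mu)$ has positive volume and all its orbits synchronize. However, there is $\kappa_0>0$ with the following property. For every $t_0\ge0$, every neighborhood of every point of $B(\mu)$ contains a nonempty open set of initial conditions for which $|X_1(t)-X_2(t)|>\kappa_0$ at some $t\ge t_0$.

2. *Global riddling.* There is an open set of couplings $(\delta,\varepsilon)$, containing the segment $2.5\le\delta=\varepsilon\le2.8$, on which the following holds. The system has two sinks outside $\mathcal S$. The basin $B(\mu)$ has positive volume, and every neighborhood of each of its points contains a nonempty open set of initial conditions converging to one of these sinks. In particular, $B(\mu)$ is nowhere dense.

### A. Passage near the origin

Let $\lambda<d<\lambda_u$. The origin of $\mathbb R^6$ is then hyperbolic, with unstable eigenvalues $\lambda_u$ and $\lambda_u-d$. Let $\xi_1$ and $\xi_2$ be the unstable eigencoordinates of $X$ and of $U$, respectively. Write $\xi=(\xi_1,\xi_2)$, and let $\eta\in\mathbb R^4$ collect the stable eigencoordinates. Note that $\xi_2=0$ on $\mathcal S$.

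Fix a small box $\mathcal Q=\{|\xi|\le\kappa,\ |\eta|\le\kappa\}$. An orbit starting in $\mathcal Q$ either lies in the local stable manifold $W^s_{\rm loc}$ or exits transversely through $|\xi|=\kappa$. The exit point depends continuously on the initial point. The local unstable manifold $W^u_{\rm loc}$ is a graph over the disc $|\xi|\le\kappa$. Let $q_\pm$ be its two points with $\xi=(0,\pm\kappa)$.

We call a set $O$ backward invariant if $\Phi_t\zeta\in O$ for some $t\ge0$ implies $\zeta\in O$. Its closure $\overline O$ then has the same property.

**Lemma 7.** Let $O$ be open and backward invariant, with $q_\pm\in O$. There is a neighborhood $\mathcal V$ of the origin such that any path in $\mathcal V$ whose endpoints exit $\mathcal Q$ with opposite signs of $\xi_1$ meets $\overline O$.

*Proof.* By the inclination lemma, the forward images of any small disc transverse to $W^s_{\rm loc}$ accumulate on $W^u_{\rm loc}$, and so meet $O$. Hence $W^s_{\rm loc}\subset\overline O$, and we may suppose that the path avoids $W^s_{\rm loc}$.

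By continuity, some point of the path then exits with $\xi_1=0$. As an initial point tends to the origin, its exit point approaches $W^u_{\rm loc}$. For small $\mathcal V$ this exit point is therefore so close to $q_+$ or $q_-$ that it belongs to $O$. ∎

### B. Evolution of the uncertainty ball

**Proposition 8.** Let $\lambda<d<\lambda_u$, and let $O$ be as in Lemma 7. Then $B(\mu)\subset\overline O$.

The idea is to follow a short segment through a point of $B(\mu)$ for a long time $T$. The segment becomes nearly macroscopic along $\mathcal S$, while it is exponentially close to $\mathcal S$. By Lemma 2, it is then cut at the origin before it has had time to move away from $\mathcal S$.

*Proof.* Fix $\zeta\in B(\mu)$, with orbit $\Phi_t\zeta=(X(t),U(t))$. Choose an interior point $X_*$ of $\Sigma$ that lies in $\Lambda$, with $0<|\pi(X_*)|<1$. Extend $\pi$ to a flow box around $X_*$, making it constant along orbits of (2). Fix a small ball $\mathcal N$ about $X_*$ whose closure lies inside this flow box. Since $X_*$ belongs to the support of $\mu$, $X(t)$ visits $\mathcal N$ at arbitrarily late times.

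*Step 1: an expanding direction.* Near $\Lambda$, let $e$ be a unit vector spanning $E^s$, with its sign chosen continuously along the curve under consideration. Define

$$\ell=f\times e,\qquad j=-\tfrac{41}3-e\cdot Df\,e .$$

Both $f$ and $E^s$ are invariant under $D\varphi_t$. Liouville's formula therefore gives, for every vector $v\in\mathbb R^3$,

$$\ell(\varphi_hX)\cdot D\varphi_h(X)v=\exp\Bigl(\int_0^hj(\varphi_sX)\,ds\Bigr)\,\ell(X)\cdot v. \tag{16}$$

The $\mu$-average of $j$ is $-41/3-\lambda_s=\lambda$. So a primitive $L(t)$ of $j(X(t))$, defined for large $t$, satisfies $L(t)=\lambda t+o(t)$. On $\mathcal N$, the vectors $\ell$ and $\nabla\pi$ are both orthogonal to $f$ and $e$. They are therefore parallel, and their lengths are bounded above and below.

For $v=(v_X,v_U)\in\mathbb R^6$, put $\ell_t(v)=\ell(X(t))\cdot v_X$. On $\mathcal S$ the linearization of (6) is block diagonal. Combining (8), (16) and the Hölder continuity in (L2), we obtain for large $t$ and $0\le h\le1$

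$$\bigl\|\ell_{t+h}\circ D\Phi_h(\Phi_t\zeta)-e^{L(t+h)-L(t)}\,\ell_t\bigr\|\le Ce^{-\vartheta\gamma t}. \tag{17}$$

Take a large $t_0$ with $X(t_0)\in\mathcal N$. Choose a solution $v(t)$ of the variational equation with $|v(t_0)|=1$ and $\ell_{t_0}(v(t_0))\ge c_0$, where $c_0>0$ depends only on $\mathcal N$. Consider

$$A(t)=e^{-L(t)+L(t_0)}\,\ell_t(v(t)).$$

Lemma 4, applied to $D\Phi_t$, gives $|v(t)|\le e^{\lambda(t-t_0)+o(t)}$. Thus (17) implies

$$|A(t+h)-A(t)|\le e^{-\vartheta\gamma t+o(t)},$$

uniformly in $t_0\le t$ and $0\le h\le1$. If $t_0$ is large enough, summation over unit steps shows that $A(t)\ge c_0/2$ for all $t\ge t_0$. We fix this $t_0$, continue $v$ back to time zero, and rescale it so that $v_0=v(0)$ is a unit vector. Then

$$\ell_t\bigl(D\Phi_t(\zeta)v_0\bigr)\ge e^{\lambda t-o(t)}. \tag{18}$$

*Step 2: stretching a segment.* Fix a small $\beta>0$, to be specified in Step 3. Let $T\to\infty$ through times for which $X(T)\in\mathcal N$. For $|\theta|\le\theta_T=e^{-(\lambda+\beta)T}$, write

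$$\Phi_t(\zeta+\theta v_0)=(X_\theta(t),U_\theta(t))=\Phi_t\zeta+\Xi(t).$$

Let $K_T=e^{o(T)}$ bound the error factors in (7), both for $D\Phi_t$ and for the second equation in (6). Variation of constants gives

$$|\Xi(t)-\theta D\Phi_t(\zeta)v_0|\le CK_T\int_0^te^{\lambda(t-s)}|\Xi(s)|^2ds .$$

As long as $|\Xi(s)|\le2K_T\theta_Te^{\lambda s}$, the right side is at most $CK_T^3e^{-\beta T}\theta_Te^{\lambda t}$. For large $T$ the assumed bound therefore persists up to time $T$. We conclude that

$$\sup_{t\le T}|\Xi(t)|\le e^{-\beta T+o(T)},\qquad |\Xi(T)-\theta D\Phi_T(\zeta)v_0|\le e^{-2\beta T+o(T)}. \tag{19}$$

Expand $\pi$ to first order at $X(T)$. By (19), the error is at most $e^{-(1+\vartheta)\beta T+o(T)}$. By (18), the numbers $\pi(X_{\pm\theta_T}(T))-\pi(X(T))$ then have opposite signs and moduli at least $e^{-\beta T-o(T)}$. Hence the values $\pi(X_\theta(T))$ cover an interval $J$ of length

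$$\rho=e^{-2\beta T}.$$

The linear equation satisfied by $U_\theta$ differs from the one satisfied by $U$ by coefficients of size $O(|\Xi|)$. Gronwall's inequality, (7) and (19) give

$$|U_\theta(T)|\le CK_T\,e^{(\lambda-d)T}\exp\Bigl(CK_TT\sup_{t\le T}|\Xi(t)|\Bigr)\le e^{-\gamma T}. \tag{20}$$

*Step 3: cutting the segment.* Apply Lemma 2 to $J$. Choose an interval of values of $\theta$ on which $\pi(X_\theta(T))$ stays in $J'$ and runs from one endpoint of $J'$ to the other.

First follow the synchronized orbits starting at $(X_\theta(T),0)$. After $n$ returns they form a path in $\Sigma$ on which $|\pi|\le\rho^2$, with the values $\pm\rho^2$ at its ends. The elapsed time depends continuously on $\theta$.

The curve $\Gamma$ is a compact subset of the stable manifold of the origin. So, for large $T$, a further fixed time carries the whole path into a fixed compact subset of the interior of $\mathcal V$. By (L3), its endpoints then exit $\mathcal Q$ with $\xi=(\kappa,0)$ and $\xi=(-\kappa,0)$. By Lemma 2 and (3), all of this takes a time at most $C_1\beta T$ for large $T$, where $C_1$ does not depend on $\beta$.

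Let $C_2$ be a Lipschitz constant of (6), and fix $\beta<\gamma/(2C_1C_2)$. By (20), the true orbits starting at $(X_\theta(T),U_\theta(T))$ stay within

$$e^{-\gamma T+C_2(C_1\beta T+1)}\longrightarrow0$$

of the synchronized ones during a time $C_1\beta T+1$. They therefore also form a path in $\mathcal V$. Since the exit from $\mathcal Q$ is transverse, the endpoints of this path exit with opposite signs of $\xi_1$.

By Lemma 7 and backward invariance, $\zeta+\theta v_0\in\overline O$ for some $|\theta|\le\theta_T$. Letting $T\to\infty$ gives $\zeta\in\overline O$. ∎

### C. Local and global riddling

*Proof of the Theorem.* For part 1, the numerical range follows from Lemma 1. Positive volume and synchronization follow from Lemma 3 and Eq. (8).

The points $q_\pm$ lie outside $\mathcal S$. Choose $\kappa_0>0$ smaller than the value of $|U|$ at both of them. Let $O$ be the set of initial conditions for which $|U(t)|>\kappa_0$ at some $t\ge0$. This set is open, is backward invariant and contains $q_\pm$. If $\zeta\in B(\mu)$, then $\Phi_{t_0}\zeta\in B(\mu)$, so Proposition 8 gives $\Phi_{t_0}\zeta\in\overline O$. Pulling back by $\Phi_{t_0}$ proves part 1.

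For part 2, first let $2.5\le\delta=\varepsilon\le2.8$. Then $5\le d\le5.6$, which lies in $(\lambda,\lambda_u)$ by Lemma 1. Let $O$ be the union of the basins of $E_+$ and $E_-$. It is invariant, it is open by Lemma 5, and it is disjoint from $B(\mu)$.

On the antisynchronization subspace $X$ lies on the $z$-axis, so $\xi_1=0$ there. The two separatrices of (9) thus pass through $q_\pm$, and Lemma 6 shows that $q_\pm\in O$.

These facts persist for nearby $(\delta,\varepsilon)$. Indeed, hyperbolic sinks persist, their basins keep any given compact subset, and $q_\pm$ depend continuously on the parameters. For all such couplings, Proposition 8 gives $B(\mu)\subset\overline O\setminus O$. The boundary of an open set is nowhere dense, and Lemma 3 supplies the positive volume. ∎

By the Lebesgue density theorem, every ball about almost any point of $B(\mu)$ also meets $B(\mu)$ in positive volume. In the situation of part 2, such a ball therefore contains two sets of positive volume with different fates, however small its radius. One ends in synchronized chaos and the other ends at rest.

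## V. CONCLUSIONS

The local and global riddling found in Ref. [9] for piecewise-linear Lorenz maps occur in the Lorenz equations themselves, at the classical parameter values and with a linear diffusive coupling. The local phenomenon holds throughout $\lambda<d<\lambda_u$, including the master–slave configuration. The lower end of this interval is where the transversal exponent changes sign, and the upper end is where the origin becomes transversely stable. For global riddling we have identified the competing attractors, and the orbits that connect the synchronized attractor to them.

The result has three limitations.

- The coupling acts on all three variables. The $z$-coupling of Refs. [8, 10] is not covered, since its transversal exponent is not $\lambda-d$ and Lemma 1 does not determine its sign.
- The basin is the ergodic basin $B(\mu)$. We have not shown that the synchronizing orbits with other statistics form a set of zero volume.
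- The interval for global riddling is the one on which we could verify Lemmas 5 and 6 by hand, and we do not claim that it is maximal. Proposition 8 gives the same conclusion for any $\lambda<d<\lambda_u$ at which the orbits of $q_\pm$ converge to sinks. Enlarging the interval thus requires only the study of two orbits.

---

[1] E. N. Lorenz, J. Atmos. Sci. **20** (1963) 130.

[2] W. Tucker, Found. Comput. Math. **2** (2002) 53.

[3] J. C. Alexander, J. A. Yorke, Z. You, and I. Kan, Int. J. Bifurcat. Chaos **2** (1992) 795.

[4] E. Ott, J. C. Alexander, I. Kan, J. C. Sommerer, and J. A. Yorke, Physica D **76** (1994) 384.

[5] I. Kan, Bull. Amer. Math. Soc. **31** (1994) 68.

[6] P. Ashwin, J. Buescu, and I. Stewart, Nonlinearity **9** (1996) 703.

[7] A. Fakhari, A. J. Homburg, and S. van Strien, arXiv:2606.04783 (2026).

[8] C.-M. Kim, S. Rim, W.-H. Kye, J.-W. Ryu, and Y.-J. Park, Phys. Lett. A **320** (2003) 39.

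[9] M. C. Vergès, R. F. Pereira, S. R. Lopes, R. L. Viana, and T. Kapitaniak, arXiv:0910.4982 (2009).

[10] S. Camargo, R. L. Viana, and C. Anteneodo, Phys. Rev. E **85** (2012) 036207; arXiv:1111.5581.

[11] T. T. Wontchui *et al.*, Phys. Rev. E **96** (2017) 062203.

[12] K. Josić and C. E. Wayne, J. Stat. Phys. **98** (2000) 1; arXiv:cond-mat/9905140.

[13] Y.-C. Lai, C. Grebogi, J. A. Yorke, and S. C. Venkataramani, Phys. Rev. Lett. **77** (1996) 55.

[14] C. A. Morales, M. J. Pacifico, and E. R. Pujals, Ann. of Math. **160** (2004) 375.

[15] V. Araújo, M. J. Pacifico, E. R. Pujals, and M. Viana, Trans. Amer. Math. Soc. **361** (2009) 2431; arXiv:math/0511352.

[16] V. Araújo and I. Melbourne, Bull. London Math. Soc. **49** (2017) 351; arXiv:1604.06924.

[17] S. Luzzatto, I. Melbourne, and F. Paccaut, Commun. Math. Phys. **260** (2005) 393, Section 2.

[18] V. Araújo, I. Melbourne, and P. Varandas, Commun. Math. Phys. **340** (2015) 901, Section 2.

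[19] H. Oeri and D. Goluskin, arXiv:2212.07565 (2022).

[20] W. V. R. Malkus, Mém. Soc. R. Sci. Liège **4** (1972) 125; D. Goluskin, J. Nonlinear Sci. **28** (2018) 621.

[21] H. Fujisaka and T. Yamada, Prog. Theor. Phys. **69** (1983) 32.

[22] C. Pugh and M. Shub, Trans. Amer. Math. Soc. **312** (1989) 1.

[23] C. Sparrow, *The Lorenz Equations: Bifurcations, Chaos, and Strange Attractors* (Springer, New York, 1982).
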